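\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\cg}{{\mathbf c}_g}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\app}{\mathrm{app}}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
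\newtheorem{example}{Example}[section]

\title[A short justification of the envelope approximation]
{A short justification of the slowly varying envelope approximation
and of variants of the NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over diffractive times, laser pulses governed by semilinear systems of
Maxwell type are described by an envelope equation. Dumas, Lannes and
Szeftel proved this with an error of order $\eps$, and deduced a family of
NLS models. We give a shorter proof. For polarized data the time derivative
of the exact profile stays bounded, so its non-resonant harmonics can be read
off from the equation, and Gronwall's lemma controls the rest of the error.
No diagonalization, non-stationary phase or corrector is used, and the
envelope approximation needs no smoothness or separation of the sheets of the
characteristic variety. The proof also covers ionization. In that case we
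show by an example that the non-resonance condition has to include the
harmonics created by photo-ionization.
\end{abstract}

\maketitle

\section{Introduction}

A laser pulse in a dispersive Kerr medium is modeled by a symmetric
hyperbolic problem
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\displaystyle \dt\bU+A(\partial)\bU+\frac1\eps E\bU+\eps^{1+p}A_0\bU
=\eps F(\eps,\bU),\qquad x\in\R^d,\\[2mm]
\bU(0,x)=u^0(x)e^{i\bk\cdot x/\eps}+\cc,
\end{array}\right.
\end{equation}
where $0<\eps\le1$ measures the optical period against the length of the
pulse. The \emph{slowly varying envelope approximation} (SVEA) replaces $\bU$,
for times of order $1/\eps$, by a single wave packet
$u(t,x)e^{i(\bk\cdot x-\omega t)/\eps}+\cc$ The nonlinear Schr\"odinger (NLS)
equation and its variants come from simplifying the equation for $u$.

For smooth envelopes, the classical justification adds correctors to the wave
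packet until its residual is small, and then applies Gronwall's lemma; see
\cite{KSM,DJMR}, and \cite{SL} for a recent instance. Colin and Lannes
\cite{CL} justified the SVEA for trilinear $F$ with only one derivative of
$u^0$ in the Wiener algebra. Dumas, Lannes and Szeftel \cite{DLS} extended this
to more general nonlinearities and to ionization. Their Theorems 3.2 and 3.4
are the basis of all the models they derive\footnote{We use the numbering of
the arXiv version of \cite{DLS}.}. Higher accuracy, under stronger
hypotheses, is the subject of \cite{BJ1,BJ2,BJL}.

The proof in \cite{CL,DLS} splits the envelope along the eigenprojectors of the
symbol and bounds the time derivative of the main component. It then estimates
the other components by non-stationary phase, treats the higher harmonics by a
corrector or a second integration by parts, and ends with a stability estimate.
We show that the last step, together with one observation, is enough.

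\medbreak
\noindent\textsc{Models without ionization processes}\\
Write the \emph{exact} solution as $U(t,x,(\bk\cdot x-\omega t)/\eps)$, with
$U=\sum_m U_m(t,x)e^{im\theta}$. The polarization of $u^0$ says that
$\dt U=O(1)$ at $t=0$. The equation for $U$ is autonomous, so this remains true
for times of order $1/\eps$, and the same holds for $\nabla U$. The equation
for the $m$-th harmonic then becomes an algebraic relation,
\[
\cL(m\omega,m\bk)\,U_m=O(\eps),
\]
where $\cL$ is the symbol of the system. Hence the non-resonant harmonics are
$O(\eps)$. On all the other harmonics the wave packet already has residual
$O(\eps^2)$, and Gronwall's lemma applies. This proves
\cite[Theorem 3.2]{DLS} under fewer hypotheses (Theorem \ref{thm1}). The error
bounds for the NLS models follow from one more comparison
(Corollary \ref{cor1}).

\medbreak
\noindent\textsc{Models with ionization processes}\\
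The oscillating part of the electron density is one more family of
non-resonant harmonics, so the same proof applies (Theorem \ref{thm2}). The
photo-ionization current has degree $2K-1$, and we require the odd harmonics
from $3$ to $2K-1$ to be non-resonant. This condition is absent from
\cite[Theorem 3.4]{DLS}, but that statement is false without it
(Proposition \ref{counter}).

\medbreak
Propagating a bound on $\dt U$ from prepared data, and reading the size of the
fast components from the equation, is the bounded derivative method of singular
limits, due to Kreiss \cite{Kreiss} and Klainerman and Majda \cite{KM}; see also
\cite[\S4.1.2]{Met}. The profile formulation and the spaces we use come from
\cite{CL,DLS}. Our contribution is to apply that method to the harmonics of the
exact profile. One auxiliary result of \cite{DLS} is not reproved here: the
local solvability of the self-steepening model when it is quasilinear
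(Remark \ref{remQL}).

Section \ref{sec2} contains the hypotheses and a standard lemma on semilinear
equations. The approximation results are proved in Section \ref{sec3}. An
appendix checks that our hypothesis on $F$ in the Wiener algebra is no stronger
than that of \cite{DLS}.

\subsection{Notations}
We write $D=-i\nabla$, $D_\theta=-i\partial_\theta$, and $a+\cc=a+\bar a$. The
Fourier transform is normalized by $v=\int\widehat v(\xi)e^{ix\cdot\xi}d\xi$,
and vectors carry the Hermitian norm. The $m$-th Fourier coefficient of a
$2\pi$-periodic function $U$ of $\theta$ is $U_m$. Constants never depend on
$\eps$, and their dependence on the coefficients of the equations and on
$(\omega,\bk)$ is not displayed.

\section{The abstract systems and their Cauchy problem}\label{sec2}

\subsection{Abstract formulations}

\subsubsection{The case without ionization}
In \eqref{sys}, $\bU$ takes values in $\R^n$ and
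$A(\partial)=\sum_{j=1}^dA_j\partial_j$. Envelopes are measured in
\[
B=H^s(\R^d)\quad(s>d/2)\qquad\text{or}\qquad
B=W(\R^d),\quad \abs v_W=\abs{\widehat v}_{L^1},
\]
whatever their number of components. The space $B^{(k)}$ consists of the
functions whose derivatives of order at most $k$ are in $B$.

\begin{assumption}\label{as1}\leavevmode
\begin{itemize}
\item[(i)] The matrices $A_0,\dots,A_d,E$ are real, $A_1,\dots,A_d$ are
symmetric, $E$ is skew-symmetric, and $p>0$.
\item[(ii)] One has $F(\eps,U)=\big(1+f(\eps^rQ(U))\big)\cT(U)$. Here $r>0$,
$Q\ge0$ is a quadratic form on $\R^n$, $\cT:\R^n\to\R^n$ is a homogeneous cubic
polynomial, and $f$ is real and smooth on $[0,\infty)$, with $f(0)=0$.
\item[(iii)] If $B=W(\R^d)$, then $f$ extends to an entire function.
\end{itemize}
\end{assumption}

\begin{remark}
Points (i) and (ii) restate \cite[Assumption 2.1]{DLS}. Point (iii) replaces
\cite[Assumption 2.3]{DLS}, which asks that $F$ be bounded and Lipschitz on the
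balls of $B$. No case is lost: for $B=W(\R^d)$, that requirement implies (iii)
(Appendix \ref{appA}).
\end{remark}

The symbol of the system is the Hermitian matrix
\[
\cL(\omega',\bk')=-\omega'I+A(\bk')+\frac1iE,\qquad
A(\bk')=\sum_{j=1}^dk_j'A_j .
\]
We fix $(\omega,\bk)$ and call $\pi_\bk$ the orthogonal projector onto
$\ker\cL(\omega,\bk)$. Let $\ell$ be the least integer such that $\ell r\ge1$.
The next hypothesis is point (3) of \cite[Assumption 3.1]{DLS}.

\begin{assumption}[Non-resonance]\label{as2}
The matrix $\cL(m\omega,m\bk)$ is invertible for
$m=\pm3,\pm5,\dots,\pm(2\ell+1)$.
\end{assumption}

\subsubsection{The case with ionization}
A real electron density $\bW$, with $\bW(0)=0$, is now coupled to $\bU$, whose
initial value is unchanged:
\begin{equation}\label{sysion}
\left\{\begin{array}{l}
\displaystyle\dt\bU+A(\partial)\bU+\frac1\eps E\bU+\eps^{1+p}A_0\bU\\[1mm]
\qquad=\eps F(\eps,\bU)-\eps\cH(\eps\kappa\cdot D)(\bW C_1^TC_1\bU)
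-\eps c\,C_1^TG(C_1\bU,\bW),\\[1mm]
\dt\bW=\eps\,G(C_1\bU,\bW)\cdot C_1\bU .
\end{array}\right.
\end{equation}
Here $C_1$ is a real matrix, $\kappa=\bk/\abs\bk^2$, and
\[
\cH(\sigma)=\frac{i\sqrt2\,\sigma}{\sqrt{1+\sigma^2}},\qquad
G(y,w)=c_1\abs y^{2K-2}y+c_2wy,
\]
with constants $c,c_1,c_2\geq0$ and an integer $K\ge1$.

\begin{assumption}\label{as3}
One has $\omega\ne0$ and $\bk\neq0$, and $\cL(m\omega,m\bk)$ is invertible for
every odd $m$ with $3\le\abs m\le2K-1$.
\end{assumption}

\subsection{The Cauchy problem}
Profiles are real-valued functions of $(x,\theta)\in\R^d\times\T$. They belong
to the space $X$ with norm
\[
\abs U_X^2=\sum_{m\in\Z}(1+m^2)^{s'}\abs{U_m}_B^2\quad\text{if }B=H^s,
\qquad
\abs U_X=\sum_{m\in\Z}\abs{U_m}_B\quad\text{if }B=W,
\]
where $s'>s+\frac12$ is a fixed integer. We use three classical facts.
\begin{itemize}
\item[(a)] The spaces $B$ and $X$ are Banach algebras embedded in $L^\infty$.
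The maps $U\mapsto U_m$ and $v\mapsto ve^{im\theta}+\cc$ are bounded between
them. For fixed $\eps$, the map $U\mapsto U(x,\bk\cdot x/\eps)$ is bounded from
$X$ to $B$ (this is the reason for the choice of $s'$).
\item[(b)] Fourier multipliers with bounded symbols are bounded on $B$ and on
$X$, and those with unitary symbols are isometries. On $X$, it is understood
that they preserve real functions.
\item[(c)] Let $g$ be smooth, and entire if $B=W$, and let $q$ be a polynomial
with $q(0)=0$. Then $U\mapsto g(\eps^rQ(U))q(U)$ is a smooth map on $X$ and on
the real elements of $B$. This map and each of its derivatives are bounded on
balls, uniformly in $\eps\in(0,1]$.
\end{itemize}
Fact (c) follows from Moser's composition estimate and the chain rule in
$\theta$ when $B=H^s$, and from summing power series when $B=W$.

The semilinear equations below all have the form
\begin{equation}\label{abs}
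\dt y=\cG y+\eps N(y),\qquad y(0)=y^0,
\end{equation}
and are solved in the sense of Duhamel's formula, in a real Banach space $Y$
which is a product of copies of $B$ or of $X$. The operator $\cG$ is a Fourier
multiplier with skew-Hermitian symbol, so $e^{t\cG}$ is a group of isometries.
The map $N:Y\to Y$ is smooth, vanishes at $0$, and commutes with translations
in $x$. It is bounded on balls, as is each of its derivatives, uniformly in
$\eps$.

\begin{lemma}\label{lem}\leavevmode
\begin{itemize}
\item[(i)] There is $T>0$, depending only on $\abs{y^0}_Y$, such that
\eqref{abs} has a unique solution in $C([0,T/\eps];Y)$, and
$\abs y_Y\le\abs{y^0}_Y+1$. A solution can be continued as long as it is
bounded.
\end{itemize}
Now let $T,M>0$ be arbitrary, and let $y$ be a solution with $\abs y_Y\le M$ on
an interval $[0,t_*]\subset[0,T/\eps]$.
\begin{itemize}
\item[(ii)] Let $\partial=\partial_j$ if $\partial_jy^0\in Y$, or let
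$\partial=\dt$ if $\cG y^0\in Y$. Then $\partial y\in C([0,t_*];Y)$ and
\[
\abs{\partial y(t)}_Y\le C(T,M)\abs{\partial y(0)}_Y .
\]
\item[(iii)] If $Y=B$ and $y^0\in B^{(3)}$, then $y\in C([0,t_*];B^{(3)})$ and
$\abs{y(t)}_{B^{(3)}}\le C(T,M)\abs{y^0}_{B^{(3)}}$.
\end{itemize}
\end{lemma}

\begin{proof}
The contraction principle gives (i), and shows that the flow $\Phi_t$ is smooth
near $y^0$. Its differential $h(t)=d\Phi_t(y^0)h^0$ solves
$\dt h=\cG h+\eps\,dN(y)h$. Hence $\abs{h(t)}_Y\le e^{LT}\abs{h^0}_Y$, where
$L$ bounds $dN$ on the ball of radius $M$. By uniqueness,
\[
y(t,\cdot+a)=\Phi_t\big(y^0(\cdot+a)\big),\qquad
y(t+\sigma)=\Phi_t\big(y(\sigma)\big).
\]
Differentiating at $a=0$ or at $\sigma=0$ gives
$\partial y(t)=d\Phi_t(y^0)\,\partial y(0)$, which proves (ii).

The first identity also gives the regularity in (iii). H\"older's inequality on
the Fourier side yields
$\abs{\partial^\alpha y}_B\le
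C\abs y_B^{1-\abs\alpha/3}\abs y_{B^{(3)}}^{\abs\alpha/3}$ for
$\abs\alpha\le3$. The chain rule then gives
$\abs{N(y)}_{B^{(3)}}\le C(M)\abs y_{B^{(3)}}$, and Gronwall's lemma applies.
\end{proof}

\section{Justification of the envelope and NLS-type equations}\label{sec3}

\subsection{The profile equation}
We look for the solution of \eqref{sys} in the form
\begin{equation}\label{subst}
\bU(t,x)=U\Big(t,x,\frac{\bk\cdot x-\omega t}\eps\Big).
\end{equation}
It suffices that $U$ solve the \emph{profile equation}
\begin{equation}\label{prof}
\dt U=\cG U+\eps N(U),\qquad U(0)=u^0e^{i\theta}+\cc,
\end{equation}
where
\[
(\cG U)_m=-A(\partial)U_m-\frac i\eps\cL(m\omega,m\bk)U_m,\qquad
N(U)=F(\eps,U)-\eps^pA_0U .
\]
Lemma \ref{lem} applies to \eqref{prof} in $X$ and to \eqref{sys} in $B$. By
(a), as long as $U$ exists in $X$, formula \eqref{subst} gives the unique
solution of \eqref{sys} that is continuous with values in $B$. In particular,
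this solution exists on $[0,T/\eps]$ for some $T>0$ depending only on
$\abs{u^0}_B$.

\subsection{The slowly varying envelope approximation}
Set $F^{env}(u)=F(\eps,ue^{i\theta}+\cc)_1$. The first harmonic of
\eqref{prof}, evaluated on $ue^{i\theta}+\cc$, is the \emph{envelope equation}
\begin{equation}\label{env}
\dt u+\frac i\eps\cL(\omega,\bk+\eps D)u+\eps^{1+p}A_0u=\eps F^{env}(u),
\qquad u(0)=u^0 .
\end{equation}

\begin{theorem}\label{thm1}
Suppose that Assumptions \ref{as1} and \ref{as2} hold. Let $u^0\in B^{(1)}$
satisfy $u^0=\pi_\bk u^0+\eps r^0$ with $r^0\in B$, and put
\[
\Gamma=1+\abs{\nabla u^0}_B+\abs{r^0}_B .
\]
\begin{itemize}
\item[(i)] There is $T>0$, depending only on $\abs{u^0}_B$, such that for every
$\eps\in(0,1]$ equation \eqref{env} has a unique solution
$u\in C([0,T/\eps];B^{(1)})$, and $\abs u_B\le\abs{u^0}_B+1$.
\item[(ii)] Let $T,M$ be any numbers such that $u$ exists on $[0,T/\eps]$ with
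$\abs u_B\le M$. There is $C=C(T,M)$ such that, if $\eps C\Gamma\le\frac12$,
the solution $\bU$ of \eqref{sys} exists on $[0,T/\eps]$ and
\[
\big\vert\bU-\big(ue^{i(\bk\cdot x-\omega t)/\eps}+\cc\big)
\big\vert_{L^\infty([0,T/\eps]\times\R^d)}\le\eps C\Gamma .
\]
\end{itemize}
\end{theorem}

With $T$ as in (i), $M=\abs{u^0}_B+1$ and $\eps_0=(2C\Gamma)^{-1}$, this gives
\cite[Theorem 3.2]{DLS}.

\begin{proof}
Point (i) follows from Lemma \ref{lem}. For (ii), let $U$ solve \eqref{prof},
and set
\[
U_\app=ue^{i\theta}+\cc,\qquad V=U-U_\app,
\]
so that $V(0)=0$. We work on an interval $[0,t_*]\subset[0,T/\eps]$ on which
$U$ exists and $\abs V_X\le1$. There $U$ is bounded in terms of $M$, and all
constants $C$ below depend only on $T$ and $M$. Let $\sP$ be the projector onto
the harmonics $m=\pm3,\dots,\pm(2\ell+1)$. It commutes with $\cG$, and
$\sP U_\app=0$.

\emph{Step 1. The derivatives of $U$ are bounded.} Since
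$\cL(\omega,\bk)u^0=\eps\cL(\omega,\bk)r^0$, the factor $1/\eps$ cancels at
$t=0$:
\[
\dt U(0)=-\Big(\big(A(\partial)u^0+i\cL(\omega,\bk)r^0\big)e^{i\theta}+\cc\Big)
+\eps N(U(0)).
\]
Lemma \ref{lem}(ii) therefore gives
$\abs{\dt U}_X+\abs{\nabla U}_X\le C\Gamma$ on $[0,t_*]$.

\emph{Step 2. The non-resonant harmonics are small.} The $m$-th harmonic of
\eqref{prof} is
\[
i\cL(m\omega,m\bk)U_m=\eps\big(\eps N(U)_m-\dt U_m-A(\partial)U_m\big).
\]
By Step 1 the right-hand side is at most $\eps C\Gamma$ in $B$. Inverting the
finitely many constant matrices of Assumption \ref{as2}, we get
\begin{equation}\label{slave}
\abs{\sP V}_X=\abs{\sP U}_X\le\eps C\Gamma .
\end{equation}

\emph{Step 3. The residual is small on the other harmonics.} Equation
\eqref{env} says that
\[
\dt U_\app=\cG U_\app+\eps N(U_\app)-\eps R,
\]
where $R$ is $F(\eps,U_\app)$ with its harmonics $\pm1$ removed. Write
$f(\sigma)=f_0(\sigma)+\sigma^\ell g(\sigma)$, with $f_0$ a polynomial of degree
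less than $\ell$ and $g$ as in (c). Then
\[
F(\eps,U_\app)=\big(1+f_0(\eps^rQ)\big)\cT+\eps^{\ell r}g(\eps^rQ)Q^\ell\cT,
\]
where $Q$ and $\cT$ are evaluated at $U_\app$. The first term is an odd
polynomial of degree at most $2\ell+1$ in $U_\app$. It contains only the
harmonics $\pm1,\pm3,\dots,\pm(2\ell+1)$, and so does not contribute to
$(1-\sP)R$. The second term is $O(\eps)$ in $X$, by (c) and $\ell r\ge1$. Thus
\begin{equation}\label{res}
\abs{(1-\sP)R}_X\le\eps C .
\end{equation}

\emph{Step 4. Conclusion.} Duhamel's formula gives
\[
(1-\sP)V(t)=\eps\int_0^te^{(t-t')\cG}(1-\sP)\big[N(U)-N(U_\app)+R\big](t')\,dt'.
\]
Using \eqref{slave}, \eqref{res} and $\eps t\le T$, we obtain
\[
\abs{V(t)}_X\le\eps C\Gamma+\eps C\int_0^t\abs{V(t')}_X\,dt' .
\]
Gronwall's lemma yields $\abs V_X\le\eps C\Gamma$ on $[0,t_*]$. If
$\eps C\Gamma\le\frac12$, this improves the assumed bound $\abs V_X\le1$. By
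continuity and Lemma \ref{lem}(i), we may then take $t_*=T/\eps$. The estimate
follows from $X\subset L^\infty$ and \eqref{subst}.
\end{proof}

\begin{remark}
The smoothness of the sheets of the characteristic variety and the gap between
them (points (1) and (2) of \cite[Assumption 3.1]{DLS}) were not used. The
theorem holds, for example, at a point where two sheets cross.
\end{remark}

\subsection{The full dispersion and NLS-type models}
These models are built on a single sheet of the characteristic variety. We
therefore add the following hypothesis, which is implied by points (1) and (2)
of \cite[Assumption 3.1]{DLS}.

\begin{assumption}\label{as4}
There are $c_0>0$ and a real function $\omega_1\in C^\infty(\R^d\setminus\{0\})$
such that, for every $\bk'\ne0$, $\omega_1(\bk')$ is an eigenvalue of
$\cL(0,\bk')$ and all the other eigenvalues are at distance at least $c_0$ from
$\omega$. Moreover $\bk\ne0$ and $\omega=\omega_1(\bk)$.
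\end{assumption}

Let $\pi_1(\bk')$ be the orthogonal eigenprojector of $\omega_1(\bk')$. It is
bounded, it is smooth near $\bk$ by the Riesz formula, and
$\pi_1(\bk)=\pi_\bk$. Hence $\abs{\pi_1(\bk+\eta)-\pi_\bk}\le C\abs\eta$. We
treat at once all models of the form
\begin{equation}\label{model}
\dt v+\frac i\eps\lambda(\eps D)v+\eps^{1+p}\nu(\eps D)A_0v
=\eps\mu(\eps D)F^{env}(v),\qquad v(0)=u^0,
\end{equation}
where $\lambda$ is a real scalar symbol, $\nu$ is bounded, and for some
$\fc\ge0$ and all $\eta$,
\begin{equation}\label{cons}
\abs{\lambda(\eta)-\omega_1(\bk+\eta)+\omega}\le\fc\abs\eta^3,\qquad
\abs{\mu(\eta)-\pi_\bk}+\abs{\nu(\eta)-\pi_\bk}\le C\abs\eta .
\end{equation}

\begin{example}\label{ex}
Let $\cg$ and $H_\bk$ be the gradient and the Hessian of $\omega_1$ at $\bk$.
Let $P(\eta)=1+\bb\cdot\eta+\eta\cdot S\eta$, where $S\ge0$ is real symmetric,
$\bb$ is a real vector in the range of $S$, and $\bb\cdot S^{-1}\bb<4$; then
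$\inf P>0$. With a real cubic form $C_3$, put
\[
\lambda_2=\cg\cdot\eta+\tfrac12\eta\cdot H_\bk\eta,\qquad
\lambda_P=\frac{\lambda_2+(\cg\cdot\eta)(\bb\cdot\eta)-C_3(\eta)}{P(\eta)} .
\]
The models of \cite[\S\S3.3--3.6]{DLS} are the following.
\begin{enumerate}
\item Full dispersion: $\lambda=\omega_1(\bk+\eta)-\omega$ and
$\mu=\nu=\pi_1(\bk+\eta)$, so that $\fc=0$.
\item NLS: $\lambda=\lambda_2$ and $\mu=\nu=\pi_\bk$.
\item Improved dispersion: $\lambda=\lambda_P$ and $\mu=\nu=\pi_\bk/P$.
\item Frequency dependent polarization: $\lambda=\lambda_P$, $\nu=\pi_\bk/P$
and $\mu=\pi_\bk\big(1+\bb\cdot\eta+\pi_1'(\bk)\cdot\eta\big)/P$.
\end{enumerate}
In (4), \cite{DLS} writes $F^{env}(\pi_\bk v)$. This gives the same equation
when $u^0=\pi_\bk u^0$, since that relation is propagated. Conditions
\eqref{cons} hold for small $\eta$ by Taylor's formula. They hold for large
$\eta$ because $\omega_1$ and $\mu$ grow at most linearly, and $\lambda$ at
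most cubically. The symbol $\mu$ is bounded in (1)--(3), and in (4) when $S$ is
definite.
\end{example}

\begin{coro}\label{cor1}
Suppose that the hypotheses of Theorem \ref{thm1}, Assumption \ref{as4} and
\eqref{cons} hold. If $\fc>0$, suppose also that $u^0\in B^{(3)}$.
\begin{itemize}
\item[(i)] If $\mu$ is bounded, there is $T>0$, depending only on
$\abs{u^0}_B$, such that for every $\eps\in(0,1]$ equation \eqref{model} has a
unique solution $v\in C([0,T/\eps];B^{(1)})$. It is continuous with values in
$B^{(3)}$ if $u^0\in B^{(3)}$, and
\[
\abs v_B\le\abs{u^0}_B+1,\qquad
\abs{\nabla v}_B\le C(T,\abs{u^0}_B)\abs{\nabla u^0}_B .
\]
\item[(ii)] Whether or not $\mu$ is bounded, let $T,M,\eps$ be as in Theorem
\ref{thm1}(ii), and let $v\in C([0,T/\eps];B^{(1)})$ solve \eqref{model} with
$\abs v_B\le M$. Then, on $[0,T/\eps]\times\R^d$,
\[
\big\vert\bU-\big(ve^{i(\bk\cdot x-\omega t)/\eps}+\cc\big)\big\vert
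\le\eps C(T,M)\Big(\Gamma+\sup_t\abs{\nabla v}_B+\fc\abs{u^0}_{B^{(3)}}\Big),
\]
where the last term is omitted if $\fc=0$.
\end{itemize}
\end{coro}

\begin{proof}
Point (i) follows from Lemma \ref{lem}. For (ii) it is enough, by Theorem
\ref{thm1}, to estimate $v-u$ in $B$. We first repeat Steps 1 and 2 for $u$.
Lemma \ref{lem}(ii) gives $\abs{\dt u}_B\le C\Gamma$, so \eqref{env} implies
$\abs{\cL(\omega,\bk+\eps D)u}_B\le\eps C\Gamma$. With
$\Pi=\pi_1(\bk+\eps D)$, Assumption \ref{as4} then gives
\begin{equation}\label{pol}
\abs{(1-\Pi)u}_B\le c_0^{-1}\abs{\cL(\omega,\bk+\eps D)u}_B\le\eps C\Gamma .
\end{equation}
Apply $\Pi$ to \eqref{env} and subtract the result from \eqref{model}. The
difference $\delta=v-\Pi u$ satisfies
\begin{align*}
\dt\delta+\frac i\eps\lambda(\eps D)\delta
={}&\eps\Pi\big[F^{env}(v)-F^{env}(u)-\eps^pA_0(v-u)\big]\\
&+\eps\big(\mu(\eps D)-\Pi\big)F^{env}(v)
-\eps^{1+p}\big(\nu(\eps D)-\Pi\big)A_0v\\
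&-\frac i\eps\big(\lambda(\eps D)-\omega_1(\bk+\eps D)+\omega\big)\Pi u .
\end{align*}
By \eqref{pol}, \eqref{cons} and Lemma \ref{lem}(iii), the three lines on the
right are bounded in $B$ respectively by
\[
\eps C(\abs\delta_B+\eps\Gamma),\qquad \eps^2C\abs{\nabla v}_B,\qquad
\eps^2C\fc\abs{u^0}_{B^{(3)}} .
\]
Also $\abs{\delta(0)}_B\le\eps C\Gamma$, by \eqref{pol} at $t=0$. Gronwall's
lemma gives the required bound for $\delta$, and \eqref{pol} transfers it to
$v-u$.
\end{proof}

\begin{remark}\label{remQL}
This proves Corollaries 3.1--3.3 of \cite{DLS}, and their Corollary 3.4 when
$\mu$ is bounded. When $\mu$ is unbounded, model (4) is quasilinear. Point (ii)
still gives the error bound for any solution bounded in $B^{(1)}$. The
construction of such a solution is a separate question, addressed in \cite{DLS}
by energy estimates under a symmetry hypothesis, and we do not revisit it.
\end{remark}

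\subsection{Including ionization processes}

\subsubsection{The slowly varying envelope approximation}
The profile $Z=(U,W)$ associated with \eqref{sysion} solves
$\dt Z=\widetilde\cG Z+\eps\widetilde N(Z)$, with
$Z(0)=(u^0e^{i\theta}+\cc,0)$. Here $\widetilde\cG$ acts as $\cG$ on $U$ and
multiplies $W_m$ by $im\omega/\eps$, and
\[
\widetilde N(Z)=\begin{pmatrix}
N(U)-\cH(D_\theta+\eps\kappa\cdot D)(WC_1^TC_1U)-c\,C_1^TG(C_1U,W)\\[1mm]
G(C_1U,W)\cdot C_1U\end{pmatrix}.
\]
The symbol $\cH$ is bounded, odd and imaginary, so its multiplier is bounded
and preserves real functions. Lemma \ref{lem} therefore applies again.

Set $G^{env}(y,w)=G(ye^{i\theta}+\cc,w)_1$ and
\[
\widetilde F^{env}(u,w)=F^{env}(u)-iwC_1^TC_1u-c\,C_1^TG^{env}(C_1u,w).
\]
The envelope system of \cite{DLS} is
\begin{equation}\label{envion}
\left\{\begin{array}{l}
\displaystyle\dt u+\frac i\eps\cL(\omega,\bk+\eps D)u+\eps^{1+p}A_0u
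=\eps\widetilde F^{env}(u,w),\\[2mm]
\dt w=2\eps\,G^{env}(C_1u,w)\cdot\overline{C_1u},
\end{array}\right.
\qquad (u,w)(0)=(u^0,0).
\end{equation}
The right-hand side of the second equation is $\eps$ times the mean in $\theta$
of $G(y,w)\cdot y$, where $y=C_1ue^{i\theta}+\cc$\footnote{This mean equals
$2\,\mathrm{Re}\,(G^{env}\cdot\overline{C_1u})$. The imaginary part of
$G^{env}\cdot\overline{C_1u}$ is a multiple of the mean of
$G(y,w)\cdot\partial_\theta y$, which vanishes because $G(\cdot,w)$ is a
gradient.}

\begin{theorem}\label{thm2}
Suppose that Assumptions \ref{as1}, \ref{as2} and \ref{as3} hold, and let $u^0$
and $\Gamma$ be as in Theorem \ref{thm1}.
\begin{itemize}
\item[(i)] There is $T>0$, depending only on $\abs{u^0}_B$, such that for every
$\eps\in(0,1]$ system \eqref{envion} has a unique solution
$(u,w)\in C([0,T/\eps];B^{(1)})$, and $\abs{(u,w)}_B\le\abs{u^0}_B+1$.
\item[(ii)] Let $T,M$ be any numbers such that $(u,w)$ exists on $[0,T/\eps]$
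with $\abs{(u,w)}_B\le M$. There is $C=C(T,M)$ such that, if
$\eps C\Gamma\le\frac12$, the solution of \eqref{sysion} exists on $[0,T/\eps]$
and
\[
\big\vert(\bU,\bW)-\big(ue^{i(\bk\cdot x-\omega t)/\eps}+\cc,\,w\big)
\big\vert_{L^\infty([0,T/\eps]\times\R^d)}\le\eps C\Gamma .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Point (i) follows from Lemma \ref{lem}. For (ii) we follow the proof of Theorem
\ref{thm1}, with $Z_\app=(U_\app,w)$ and $V=Z-Z_\app$. Now $\sP$ projects onto
the harmonics $U_m$ with $m$ odd and $3\le\abs m\le\max(2\ell+1,2K-1)$, and
onto the harmonics $W_m$ with $1\le\abs m\le2K$.

\emph{Step 1} is unchanged, because $W(0)=0$.

\emph{Step 2} is unchanged for the $U_m$. For the $W_m$ we use $\omega\ne0$ in
\[
im\omega W_m=\eps\big(\dt W_m-\eps\,(G(C_1U,W)\cdot C_1U)_m\big).
\]
Thus \eqref{slave} holds for $V$.

\emph{Step 3.} The residual $R$ has three new terms. The first consists of the
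harmonics other than $\pm1$ of $-cC_1^TG(C_1U_\app,w)$, which are odd and of
order at most $2K-1$. The second, in the equation for $W$, consists of the
nonzero harmonics of $G(C_1U_\app,w)\cdot C_1U_\app$, which have order at most
$2K$. Both are annihilated by $1-\sP$. The third is
\[
\Big[\big(i-\cH(1+\eps\kappa\cdot D)\big)(wC_1^TC_1u)\Big]e^{i\theta}+\cc
\]
Since $\cH$ is Lipschitz and $\cH(1)=i$, its norm is at most
$\eps C\abs{\nabla(wu)}_B$. By Lemma \ref{lem}(ii) for \eqref{envion}, this is
at most $\eps C\Gamma$. Hence $\abs{(1-\sP)R}_X\le\eps C\Gamma$.

\emph{Step 4} needs only these two bounds, and is unchanged.
\end{proof}

\subsubsection{The NLS-type equations with ionization}
Replace $F^{env}(v)$ by $\widetilde F^{env}(v,\rho)$ in \eqref{model}, and add
the equation
\[
\dt\rho=2\eps\,G^{env}(C_1v,\rho)\cdot\overline{C_1v},\qquad\rho(0)=0 .
\]
Cases (2) and (4) of Example \ref{ex} then give the ionization models of
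\cite[\S3.7]{DLS}.

\begin{coro}
If Assumption \ref{as3} also holds, Corollary \ref{cor1} is valid for these
systems, with $v$, $\bU$ and Theorem \ref{thm1} replaced by $(v,\rho)$,
$(\bU,\bW)$ and Theorem \ref{thm2}. The approximation of $\bW$ is $\rho$.
\end{coro}

\begin{proof}
Repeat the proof of Corollary \ref{cor1} with $\delta=(v-\Pi u,\rho-w)$ and
with $\widetilde F^{env}$ in place of $F^{env}$. The new component vanishes at
$t=0$, and by \eqref{pol} its time derivative is bounded by
$\eps C(\abs\delta_B+\eps\Gamma)$.
\end{proof}

\subsubsection{The non-resonance condition}
When $K\le\ell+1$, the invertibility required in Assumption \ref{as3} already
follows from Assumption \ref{as2}. For larger $K$ it cannot be dropped. The
proof of \cite[Theorem 3.4]{DLS} does not meet this point because it is written
for $c=0$.

\begin{proposition}\label{counter}
There is a system \eqref{sysion} which satisfies all the hypotheses of
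\cite[Theorem 3.4]{DLS}, with a Schwartz datum $u^0=\pi_\bk u^0$, such that for
every small $T>0$ the error in Theorem \ref{thm2}(ii) does not tend to $0$ with
$\eps$.
\end{proposition}

\begin{proof}
Take $d=1$, $n=4$, $A_1=A_0=0$, $F=0$, $r=1$, $\omega=\bk=1$,
$c=c_1=c_2=1$, $K=3$, and
\[
E=\begin{pmatrix}J&0\\0&5J\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad C_1=(1,0,1,0).
\]
The sheets are the constants $\pm1$ and $\pm5$. They are smooth and separated,
and $\ell=1$, so Assumption \ref{as2} only asks that $\pm3$ be non-resonant,
which is true. Let $u^0=\chi(x)(1,-i,0,0)^T$, with $\chi$ a real Schwartz
function and $\chi(0)=1$. Then $\widetilde\cG Z(0)=0$, so Lemma \ref{lem}(ii)
gives $\abs{\dt Z}_X\le C\eps$ and $\abs{Z(t)-Z(0)}_X\le C\eps t$ on
$[0,T/\eps]$.

The vector $a=(0,0,1,-i)^T$ lies in the kernel of the Hermitian matrix
$\cL(5,5)$. At $t=0$ we have $W=0$ and $G(C_1U,W)=(2\chi\cos\theta)^5$, whose
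fifth harmonic is $\chi^5$. Since $a^*C_1^T=1$, the profile equation gives
\[
\frac d{dt}\,a^*U_5(t,0)=\eps\big(-1+O(\eps t)\big).
\]
Therefore $\abs{U_5(T/\eps,0)}\ge T/2$ for small $T$, uniformly in $\eps$. As
$U_\app$ has no fifth harmonic, $\abs{(U-U_\app)(T/\eps,0,\theta)}\ge T/2$ for
some $\theta$. The phase $(x-T/\eps)/\eps$ takes this value modulo $2\pi$ at
some $x\in[0,2\pi\eps]$, and $\partial_x(U-U_\app)$ is bounded by Lemma
\ref{lem}(ii). At that point the error is at least $T/2-O(\eps)$.
\end{proof}

\begin{remark}
For the Maxwell system of \cite[Appendix B]{DLS} the added condition is mild.
On its curved sheets one has
$\abs\bk^2/\omega^2=1+\gamma/(\omega_0^2-\omega^2)$, which is an injective
function of $\omega^2$. If $(\omega,\bk)$ lies on a curved sheet, a higher
harmonic can therefore only meet a flat sheet. This happens when
$m^2\omega^2=\omega_0^2+\gamma$, so only finitely many frequencies are
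excluded.
\end{remark}

\appendix
\section{Admissible nonlinearities in the Wiener algebra}\label{appA}

This appendix only compares hypotheses, and is not used in the proofs above.
The statement is a variant of the theorem of Helson, Kahane, Katznelson and
Rudin \cite{HKKR} on functions that operate on Fourier transforms. If $Q=0$ or
$\cT=0$, one can take $f=0$, so we exclude these cases.

\begin{proposition}
Let $F$ be as in Assumption \ref{as1}(ii). Suppose that, for some $\eps>0$,
$F(\eps,\cdot)$ is bounded on the balls of the real-valued Wiener algebra. Then
$f$ extends to an entire function.
\end{proposition}

\begin{proof}
Choose $a\in\R^n$ with $Q(a)>0$ and $\cT(a)\ne0$. For scalar $g$ we have
$F(\eps,ga)=\varphi(g)\cT(a)$, where
$\varphi(\sigma)=\sigma^3\big(1+f(\eps^rQ(a)\sigma^2)\big)$. Thus
$\abs{\varphi(g)}_W\le C(\abs g_W)$ for real $g$, with $C$ nondecreasing. It is
enough to show that $\varphi$ is entire: $\varphi(\sigma)/\sigma^3$ is then an
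even entire function, hence an entire function of $\sigma^2$.

Let $\Vert\cdot\Vert$ be the $\ell^1$ norm of the Fourier coefficients on
$\T^J$, and let $h$ be a real trigonometric polynomial on $\T^J$. Fix real test
functions $\chi_0\ne0$ and $\chi$ on $\R^d$, with $\chi=1$ on the support of
$\chi_0$. Put $h_\tau(x)=h(\tau x_1\zeta)$, where $\zeta\in\R^J$ has rationally
independent coordinates. Since
$\chi_0\varphi(h_\tau)=\chi_0\varphi(\chi h_\tau)$,
\[
\abs{\chi_0\varphi(h_\tau)}_W\le\abs{\chi_0}_W\,C(\abs\chi_W\Vert h\Vert).
\]
The Fourier transform of $\chi_0\varphi(h_\tau)$ is an absolutely convergent
sum of translates of $\widehat\chi_0$, which move apart as $\tau\to\infty$. The
left-hand side therefore tends to $\abs{\chi_0}_W\Vert\varphi(h)\Vert$, and
$\Vert\varphi(h)\Vert\le C(\abs\chi_W\Vert h\Vert)$.

Take $h=\sigma+\frac{2R}J\sum_{j=1}^J\cos\theta_j$ with $\abs\sigma\le R$, so
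that $\Vert h\Vert\le3R$. Fix $l\geq0$, and write $\langle\cdot\rangle$ for the
mean on $\T^J$. By evenness and one integration by parts in each of
$\theta_1,\dots,\theta_l$, the coefficient of
$e^{i(\theta_1+\dots+\theta_l)}$ in $\varphi(h)$ is
\[
\Big\langle\varphi(h)\prod_{j\le l}\cos\theta_j\Big\rangle
=\Big(\frac{2R}J\Big)^l\Big\langle\varphi^{(l)}(h)\prod_{j\le l}\sin^2\theta_j
\Big\rangle
=\Big(\frac RJ\Big)^l\big(\varphi^{(l)}(\sigma)+o(1)\big)
\]
as $J\to\infty$, because $h$ is bounded and
$\langle(h-\sigma)^2\rangle=2R^2/J$. By symmetry, $\binom Jl$ coefficients have
this value. Summing them and letting $J\to\infty$ gives
\[
\frac{R^l}{l!}\abs{\varphi^{(l)}(\sigma)}\le C(3R\abs\chi_W),
\qquad\abs\sigma\le R .
\]
By Taylor's formula, $\varphi$ is the sum of its Taylor series at $0$ on
$(-R,R)$, for every $R$.
\end{proof}

\end{document}
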